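\documentclass[reqno,11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[pdfborder={0 0 0}]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sfd}{{\sf d}}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ppi}{{\boldsymbol\pi}}
\newcommand{\eeta}{{\boldsymbol\eta}}
\newcommand{\bd}{{\mathbf\Delta}}
\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\G}{\mathcal G}
\newcommand{\geo}{{\rm Geo}}
\newcommand{\gopt}{{\rm OptGeo}}
\newcommand{\prob}[1]{\mathscr P(#1)}
\newcommand{\test}[1]{{\rm Test}(#1)}
\newcommand{\weakgrad}[1]{|D #1|_w}
\newcommand{\limi}{\varliminf}
\newcommand{\lims}{\varlimsup}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}

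\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the Laplacian comparison on metric measure spaces:\\ a proof by level sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note has two aims:
\begin{itemize}
\item[i)] To give a short proof of Gigli's sharp Laplacian comparison for locally Lipschitz $c$-concave functions, and in particular for the distance, on infinitesimally strictly convex $\CD(K,N)$ spaces. All $K\in\R$ and $N\in(1,\infty)$ are covered and geodesics may branch. We apply a Brunn--Minkowski type inequality to the level sets of a test function, estimate one difference quotient pointwise and conclude by Fatou's lemma.
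\item[ii)] To record what the same argument gives on an arbitrary $\CD(K,N)$ space: the multivalued Laplacian is non-empty and at least one of its elements obeys the sharp bound.
\end{itemize}
\end{abstract}

\tableofcontents

\section{Introduction}

On a Riemannian manifold with non-negative Ricci curvature and dimension at most $N$, the function $\varphi:=\frac12\sfd^2(\cdot,x_0)$ satisfies $\Delta\varphi\leq N$ in the sense of distributions. In \cite{Gigli15} Gigli introduced a measure valued Laplacian $\bd$ on metric measure spaces and extended this estimate to the $\CD(K,N)$ spaces of Lott--Villani \cite{LV} and Sturm \cite{Sturm}. His result \cite[Theorem 5.14]{Gigli15} says that if such a space is infinitesimally strictly convex, then every locally Lipschitz $c$-concave function $\varphi$ satisfies
\begin{equation}\label{eq:intro}
\varphi\in D(\bd)\qquad\text{and}\qquad \bd\varphi\leq N\,\tilde\tau_{K,N}(\weakgrad\varphi)\,\mm,
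\end{equation}
where $\tilde\tau_{K,N}$ is the sharp coefficient recalled in \eqref{eq:tildetau}. Our purpose is to give a simpler proof of this statement, under the same assumptions.

The proof in \cite{Gigli15} differentiates the R\'enyi entropy along a Wasserstein geodesic. Justifying that derivative takes several steps: a convergence lemma for the interpolating measures, a version of the metric Brenier theorem, and a differentiation formula along plans weakly representing gradients. The initial density has to be bounded away from zero, so $\varphi$ is also modified to produce a domain that the transport does not leave, and the Sobolev calculus is localized to that domain. For $K>0$, the integrability of the right hand side of \eqref{eq:intro} is obtained from a study of spaces with maximal diameter. Kell \cite{Kell} adapted this scheme to other power costs.

Other proofs are known under additional hypotheses. The one in \cite{Gigli14} is a shorter form of the entropy argument for $\RCD(0,N)$ spaces and relies on the existence of optimal maps. Cavalletti and Mondino \cite{CM} used the needle decomposition to find an exact formula for the Laplacian of distance functions on essentially non-branching $\MCP(K,N)$ spaces. This says more than an upper bound and does not require infinitesimal strict convexity, but it does not cover general $\CD(K,N)$ spaces. Earlier, Kuwae and Shioya \cite{KS1,KS2} had deduced the comparison on Alexandrov spaces from an infinitesimal Bishop--Gromov inequality. Our starting point is close to theirs, and we first describe it in a smooth setting.

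\subsection{The model case of a Riemannian manifold}

Let the manifold and $\varphi$ be as in the first sentence above, and let $\mm$ be the volume. Let $T_t(x)$ be the point at time $t$ of the geodesic from $x$ to $x_0$, which is well defined for a.e.\ $x$. The curvature bound gives $\mm(T_t(A))\geq(1-t)^N\mm(A)$. If $f\geq0$ is smooth with compact support, then $T_t$ maps $\{f\circ T_t>s\}$ into $\{f>s\}$. Integration in $s$ gives
\begin{equation}\label{eq:model}
(1-t)^N\int f\circ T_t\,\d\mm\leq\int f\,\d\mm .
\end{equation}
Equality holds at $t=0$, and the derivative of $f\circ T_t$ at that time is $-Df(\nabla\varphi)$. Hence $-\int Df(\nabla\varphi)\,\d\mm\leq N\int f\,\d\mm$, which is the comparison.

\subsection{The general situation}

On a $\CD(K,N)$ space there is no preferred map $T_t$. Many geodesics may join $x$ to the $c$-superdifferential $\partial^c\varphi(x)$, and the curvature condition only asserts that some family of them is good, this family depending on the measures being transported. The idea is to make no choice, and to replace $f\circ T_t$ by
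\begin{equation}\label{eq:ftintro}
f_t(x):=\min\big\{f(\gamma_t)\ :\ \gamma\text{ is a geodesic from $x$ to a point of }\partial^c\varphi(x)\big\}.
\end{equation}
\emph{All} these geodesics carry $\{f_t>s\}$ into $\{f>s\}$, so the analogue of \eqref{eq:model} follows from an inequality for sets. Moreover, at almost every $x$, \emph{all} of them are directions of steepest descent for $\varphi$. This is enough to bound the derivative of $f_t(x)$ from below by $-D^+f(\nabla\varphi)(x)$, one point at a time. Fatou's lemma joins the two estimates, and for $K>0$ it also yields the integrability of the right hand side of \eqref{eq:intro}. None of the steps of \cite{Gigli15} listed above is needed.

\bigskip

\noindent{\bf Section \ref{se:prel}} contains the definitions, which are those of \cite{Gigli15}, and an elementary lemma on $c$-concave functions. We quote two groups of facts, both also taken as known in \cite{Gigli15}: $\CD(K,N)$ spaces are proper and geodesic, and on them Cheeger's identity $\weakgrad f=\lip(f)$ holds for locally Lipschitz $f$. Remark \ref{re:cheeger} shows that the latter is needed only to translate between two notions of derivative.

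\bigskip

\noindent{\bf Section \ref{se:comp}} contains the proof. Each ingredient has a precedent. The evolution of sets along $\partial^c\varphi$ was estimated by Cavalletti and Huesmann \cite[Section 4]{CH} on non-branching spaces, in order to construct optimal maps. Our Proposition \ref{prop:sets} is an estimate of that kind, and its proof is Sturm's derivation of the Brunn--Minkowski inequality \cite{Sturm} with a weighted initial measure. Passing from sets to functions by level sets is a classical device, familiar from proofs of the Pr\'ekopa--Leindler inequality. Proposition \ref{prop:below} is a pointwise form of the comparison between horizontal and vertical derivatives in \cite{AGSrcd} and \cite[Theorem 3.10]{Gigli15}. What we have not found in earlier work is the use of \eqref{eq:ftintro} to combine them.

\section{Preliminaries}\label{se:prel}

\subsection{Metric spaces and $c$-concave functions}

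In this subsection $(X,\sfd)$ is a proper geodesic space with more than one point. We write $\geo(X)$ for the space of constant speed minimizing geodesics $\gamma:[0,1]\to X$, with the uniform distance, and put $\e_t(\gamma):=\gamma_t$. For a locally Lipschitz $g:X\to\R$, the slopes and the local Lipschitz constant are the locally bounded Borel functions
\[
\lip^\pm(g)(x):=\lims_{z\to x}\frac{(g(z)-g(x))^\pm}{\sfd(z,x)},\qquad \lip(g):=\max\{\lip^+(g),\lip^-(g)\}.
\]
For $\Omega\subset X$ open, $\test\Omega$ is the space of Lipschitz functions on $X$ with compact support contained in $\Omega$.

The $c$-transform of $\psi:X\to\R\cup\{-\infty\}$ is $\psi^c(y):=\inf_x\big(\frac12\sfd^2(x,y)-\psi(x)\big)$. A function $\varphi:X\to\R$ is $c$-concave if it is a $c$-transform. In this case $\varphi^c$ is upper semicontinuous and $\varphi=\varphi^{cc}$. We have
\begin{equation}\label{eq:young}
\varphi(x)+\varphi^c(y)\leq\tfrac12\sfd^2(x,y)\qquad\forall x,y\in X,
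\end{equation}
and $y\in\partial^c\varphi(x)$ means that equality holds. Given $\varphi$ and $A\subset X$ we put
\[
\G:=\{\gamma\in\geo(X):\gamma_1\in\partial^c\varphi(\gamma_0)\},\qquad \G_A:=\{\gamma\in\G:\gamma_0\in A\}.
\]
The next lemma is well known, see \cite{AGSheat} for the slopes and \cite{FG} for the compactness.

\begin{lemma}[Descending geodesics]\label{le:geo}
Let $\varphi:X\to\R$ be locally Lipschitz and $c$-concave.
\begin{itemize}
\item[i)] For every $\gamma\in\G$ and $t\in[0,1]$,
\begin{gather}
\varphi(\gamma_0)-\varphi(\gamma_t)\geq\big(t-\tfrac{t^2}2\big)\sfd^2(\gamma_0,\gamma_1),\label{eq:descent}\\
\lip^+(\varphi)(\gamma_0)\leq\sfd(\gamma_0,\gamma_1)\leq\lip^-(\varphi)(\gamma_0).\label{eq:length}
\end{gather}
\item[ii)] If $A\subset X$ is compact, then $\G_A$ is compact and $\e_0(\G_A)=A$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{eq:young} and the definition of $\G$,
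\[
\varphi(z)-\varphi(\gamma_0)\leq\tfrac12\big(\sfd^2(z,\gamma_1)-\sfd^2(\gamma_0,\gamma_1)\big)\qquad\forall z\in X.
\]
Letting $z\to\gamma_0$ and using the triangle inequality, we get the first bound in \eqref{eq:length}. The choice $z=\gamma_t$ gives \eqref{eq:descent}, and hence the second bound.

The set $\G$ is closed because $\varphi^c$ is upper semicontinuous. By \eqref{eq:length} the curves in $\G_A$ have uniformly bounded length, so $\G_A$ is compact by the Arzel\`a--Ascoli theorem. It remains to see that $\partial^c\varphi(x)\neq\emptyset$ for every $x$. The function $h(y):=\frac12\sfd^2(x,y)-\varphi^c(y)$ is lower semicontinuous and has infimum $\varphi(x)$. If $\sfd(x,y)\geq1$, let $z$ be the point at distance $1$ from $x$ on a geodesic from $x$ to $y$. Then \eqref{eq:young} for the pair $(z,y)$ reads $h(y)\geq\varphi(z)+\sfd(x,y)-\frac12$. Since $\varphi$ is bounded on bounded sets, $h$ is coercive and attains its infimum.
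\end{proof}

\subsection{Weak Ricci curvature bounds}

Fix $K\in\R$ and $N\in(1,\infty)$. For $\theta\geq0$ let $\alpha:=\theta\sqrt{|K|/(N-1)}$. If $0<K\theta^2<(N-1)\pi^2$, the distortion coefficients and their derivative at time $1$ are
\begin{equation}\label{eq:tildetau}
\tau^{(t)}_{K,N}(\theta):=t^{\frac1N}\Big(\frac{\sin(t\alpha)}{\sin\alpha}\Big)^{1-\frac1N},\qquad
\tilde\tau_{K,N}(\theta):=\frac{1+(N-1)\,\alpha\cot\alpha}{N}.
\end{equation}
If $K\theta^2<0$, replace $\sin,\cot$ by $\sinh,\coth$. If $K\theta^2=0$, put $\tau^{(t)}_{K,N}(\theta):=t$ and $\tilde\tau_{K,N}(\theta):=1$. If $K\theta^2\geq(N-1)\pi^2$, put $\tau^{(t)}_{K,N}(\theta):=+\infty$. By direct differentiation,
\begin{equation}\label{eq:derivtau}
\lim_{t\downarrow0}\frac{\tau^{(1-t)}_{K,N}(\theta)^N-1}{t}=-N\tilde\tau_{K,N}(\theta)\qquad\text{if }K\theta^2<(N-1)\pi^2 .
\end{equation}
Also, for every $R>0$ there is $C=C(K,N,R)>0$ such that
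\begin{equation}\label{eq:lowtau}
\tau^{(1-t)}_{K,N}(\theta)^N\geq1-Ct\qquad\forall\theta\in[0,R],\ t\in[0,\tfrac12].
\end{equation}
Indeed, for $K\geq0$ the concavity of the sine on $[0,\pi]$ gives $\tau^{(1-t)}_{K,N}\geq1-t$. For $K<0$ the left hand side is smooth on $[0,R]\times[0,\frac12]$ and equals $1$ at $t=0$.

Let $(X,\sfd)$ be complete and separable, with more than one point, and let $\mm$ be a non-negative Radon measure, finite on bounded sets, with $\supp(\mm)=X$. For Borel probability measures $\mu,\nu\in\prob X$ with bounded support, $\gopt(\mu,\nu)$ is the set of $\ppi\in\prob{\geo(X)}$ for which $(\e_0,\e_1)_\sharp\ppi$ is an optimal plan from $\mu$ to $\nu$ for the cost $\sfd^2$. We use the curvature-dimension condition in the form adopted in \cite[Definition 5.1]{Gigli15}.

\begin{definition}[$\CD(K,N)$ spaces]
$(X,\sfd,\mm)$ is a $\CD(K,N)$ space if for all $\mu,\nu\in\prob X$ with bounded support there is $\ppi\in\gopt(\mu,\nu)$ such that, for all $t\in[0,1]$ and $N'\geq N$,
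\begin{equation}\label{eq:cd}
\int\rho_t^{1-\frac1{N'}}\d\mm\geq\int\Big(\tau^{(1-t)}_{K,N'}\big(\sfd(\gamma_0,\gamma_1)\big)\rho_0^{-\frac1{N'}}(\gamma_0)+\tau^{(t)}_{K,N'}\big(\sfd(\gamma_0,\gamma_1)\big)\rho_1^{-\frac1{N'}}(\gamma_1)\Big)\d\ppi(\gamma).
\end{equation}
Here $\rho_t$ is the density of the absolutely continuous part of $(\e_t)_\sharp\ppi$.
\end{definition}

We shall only use the case $\mu\ll\mm$, $N'=N$, and discard the second summand, which is non-negative. A $\CD(K,N)$ space is proper, geodesic and locally doubling \cite{Sturm}. From now on $(X,\sfd,\mm)$ is such a space.

\subsection{Differentials, gradients and Laplacian}

For $p\in(1,\infty)$, let $\weakgrad g$ be the minimal $p$-weak upper gradient of $g$, see \cite[Section 2.3]{Gigli15}. The following is Cheeger's theorem \cite{Cheeger}. It applies because $X$ is locally doubling and supports a local Poincar\'e inequality \cite{Rajala}, and because the various definitions of $\weakgrad g$ agree \cite{AGSpq}.

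\begin{theorem}[Cheeger]\label{thm:cheeger}
For every $p\in(1,\infty)$ and every locally Lipschitz $g:X\to\R$ we have $\weakgrad g=\lip(g)$ $\mm$-a.e.
\end{theorem}

Both slopes are upper gradients of $g$, so $\weakgrad g\leq\lip^\pm(g)\leq\lip(g)$ a.e., and therefore
\begin{equation}\label{eq:slopes}
\lip^+(g)=\lip^-(g)=\lip(g)\qquad\mm\text{-a.e.}
\end{equation}

The objects $D^\pm f(\nabla g)$ of \cite[Definition 3.1]{Gigli15} are given by
\[
D^+f(\nabla g):=\operatorname*{ess\,inf}_{\eps>0}\frac{\weakgrad{(g+\eps f)}^2-\weakgrad g^2}{2\eps},\qquad D^-f(\nabla g):=-D^+(-f)(\nabla g).
\]
Let $f,g$ be locally Lipschitz. For each $x$ the map $g\mapsto\lip(g)(x)$ is a seminorm, so $\eps\mapsto\lip(g+\eps f)(x)$ is convex. By Theorem \ref{thm:cheeger}, applied for rational $\eps$, we can and do work with the everywhere defined representative
\begin{equation}\label{eq:dplus}
D^+f(\nabla g)(x)=\lip(g)(x)\,\lim_{\eps\downarrow0}\frac{\lip(g+\eps f)(x)-\lip(g)(x)}{\eps}.
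\end{equation}
It is sublinear in $f$, since directional derivatives of seminorms are sublinear. Moreover $|D^+f(\nabla g)|\leq\lip(f)\lip(g)$.

The space is \emph{infinitesimally strictly convex} if, for some $p\in(1,\infty)$, $D^+f(\nabla g)=D^-f(\nabla g)$ a.e.\ for all $f,g$ having $p$-weak upper gradients in $L^p$. We need this identity only for $f\in\test X$ and $g$ locally Lipschitz. In that case it follows on multiplying $g$ by a cut-off function equal to $1$ near $\supp(f)$.

\begin{definition}[Laplacian, {\cite[Definition 4.4]{Gigli15}}]
Let $g:X\to\R$ be locally Lipschitz and $\Omega\subset X$ open. A signed Radon measure $\mu$ on $\Omega$ belongs to $\bd g|_\Omega$ if
\begin{equation}\label{eq:deflap}
-\int D^+f(\nabla g)\,\d\mm\leq\int f\,\d\mu\leq-\int D^-f(\nabla g)\,\d\mm\qquad\forall f\in\test\Omega .
\end{equation}
If such a $\mu$ exists we write $g\in D(\bd,\Omega)$. When $\Omega=X$ it is dropped from the notation.
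\end{definition}

Here a signed Radon measure is a difference of two non-negative ones, evaluated on relatively compact Borel sets (on this point see \cite{CM}). It suffices to check the first inequality in \eqref{eq:deflap}, because the second is the first one for $-f$. On an infinitesimally strictly convex space the two bounds agree, so $\bd g|_\Omega$ has at most one element, with which we identify it.

\section{Comparison estimates}\label{se:comp}

We fix a locally Lipschitz $c$-concave function $\varphi:X\to\R$ and write
\[
\theta:=\lip(\varphi),\qquad \beta_t:=\tau^{(1-t)}_{K,N}(\theta)^N:X\to(0,+\infty],\qquad t\in(0,1).
\]
A point $x$ is called \emph{regular} if $\lip^+(\varphi)(x)=\theta(x)$. By \eqref{eq:slopes} almost every point is regular, and by \eqref{eq:length}
\begin{equation}\label{eq:regular}
\sfd(\gamma_0,\gamma_1)=\theta(\gamma_0)\qquad\text{for every $\gamma\in\G$ such that $\gamma_0$ is regular.}
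\end{equation}

\subsection{Evolution of sets}

The following is our only direct use of \eqref{eq:cd}.

\begin{proposition}[Volume of intermediate points]\label{prop:sets}
For every compact $A\subset X$ and $t\in(0,1)$,
\begin{equation}\label{eq:sets}
\int_A\beta_t\,\d\mm\leq\mm\big(\e_t(\G_A)\big).
\end{equation}
In particular $\beta_t\in L^1_{\rm loc}(X,\mm)$, and $K\theta^2<(N-1)\pi^2$ $\mm$-a.e.
\end{proposition}
\begin{proof}
We may assume $\mm(A)>0$. Fix an integer $n\geq1$ and put
\[
w:=\min\{\beta_t,n\},\qquad M:=\int_Aw\,\d\mm\in(0,\infty),\qquad\mu:=M^{-1}w\,\mm|_A .
\]
There is $\eeta\in\prob{\G_A}$ with $(\e_0)_\sharp\eeta=\mu$. Indeed, by Lemma \ref{le:geo}(ii) every finitely supported probability measure on $A$ has such a lift, and we can pass to a weak limit on the compact set $\G_A$. The measure $\nu:=(\e_1)_\sharp\eeta$ has compact support, so there is $\ppi\in\gopt(\mu,\nu)$ satisfying \eqref{eq:cd}.

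The plans $\ppi$ and $\eeta$ have the same marginals at times $0$ and $1$, the first one is optimal, and $\varphi^c$ is bounded on $\e_1(\G_A)$. Hence the integral of the non-negative function
\[
\gamma\mapsto\tfrac12\sfd^2(\gamma_0,\gamma_1)-\varphi(\gamma_0)-\varphi^c(\gamma_1)
\]
with respect to $\ppi$ is at most its integral with respect to $\eeta$, which is $0$. Thus $\ppi$ is concentrated on $\G_A$, and $\rho_t=0$ a.e.\ outside the compact set $\e_t(\G_A)$. Since $\mu\ll\mm$, \eqref{eq:regular} gives
\[
\tau^{(1-t)}_{K,N}\big(\sfd(\gamma_0,\gamma_1)\big)^N=\beta_t(\gamma_0)\geq w(\gamma_0)=M\rho_0(\gamma_0)\qquad\text{for $\ppi$-a.e.\ }\gamma .
\]
By \eqref{eq:cd} and H\"older's inequality,
\[
M^{\frac1N}\leq\int\rho_t^{1-\frac1N}\,\d\mm\leq\mm\big(\e_t(\G_A)\big)^{\frac1N}.
\]
Letting $n\to\infty$ we get \eqref{eq:sets}. Its right hand side is finite, which gives the last assertions.
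\end{proof}

\subsection{Evolution of test functions}

For $f\in\test X$ and $t\in(0,1)$ define
\[
f_t(x):=\min\{f(\gamma_t):\gamma\in\G,\ \gamma_0=x\}.
\]
The minimum exists by Lemma \ref{le:geo}(ii). The same lemma, applied to a convergent sequence together with its limit, shows that $f_t$ is lower semicontinuous, hence Borel. By \eqref{eq:length},
\begin{equation}\label{eq:ftlip}
|f_t-f|\leq t\Lip(f)\,\theta .
\end{equation}

\begin{proposition}[Bound from above]\label{prop:above}
For every non-negative $f\in\test X$ and $t\in(0,1)$,
\[
\int\beta_t\,f_t\,\d\mm\leq\int f\,\d\mm .
\]
\end{proposition}
\begin{proof}
Let $s>0$ and let $A\subset\{f_t>s\}$ be compact. By the definition of $f_t$ we have $\e_t(\G_A)\subset\{f>s\}$. Proposition \ref{prop:sets} and the inner regularity of $\beta_t\mm$ give
\[
\int_{\{f_t>s\}}\beta_t\,\d\mm\leq\mm(\{f>s\}).
\]
Now integrate over $s\in(0,\infty)$.
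\end{proof}

\begin{proposition}[Bound from below]\label{prop:below}
For every $f\in\test X$ and every regular point $x$,
\[
\limi_{t\downarrow0}\frac{f_t(x)-f(x)}t\geq-D^+f(\nabla\varphi)(x).
\]
\end{proposition}
\begin{proof}
Put $\ell:=\theta(x)$. If $\ell=0$, both sides vanish by \eqref{eq:ftlip} and \eqref{eq:dplus}. Let $\ell>0$. For each $t$ choose a geodesic realizing the minimum in $f_t(x)$, and call $z_t$ its point at time $t$. By \eqref{eq:regular} and \eqref{eq:descent},
\[
f(z_t)=f_t(x),\qquad\sfd(x,z_t)=t\ell,\qquad\varphi(x)-\varphi(z_t)\geq\big(t-\tfrac{t^2}2\big)\ell^2 .
\]
Therefore, for every $\eps>0$,
\[
\eps\,\frac{f(x)-f_t(x)}t+\big(1-\tfrac t2\big)\ell^2\leq\ell\,\frac{(\varphi+\eps f)(x)-(\varphi+\eps f)(z_t)}{\sfd(x,z_t)} .
\]
Since $z_t\to x$ as $t\downarrow0$, it follows that
\[
\lims_{t\downarrow0}\frac{f(x)-f_t(x)}t\leq\ell\,\frac{\lip(\varphi+\eps f)(x)-\ell}{\eps}.
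\]
As $\eps\downarrow0$ the right hand side tends to $D^+f(\nabla\varphi)(x)$, by \eqref{eq:dplus}.
\end{proof}

\subsection{Proof of Laplacian comparison}

\begin{theorem}[Laplacian comparison]\label{thm:main}
Let $K\in\R$, $N\in(1,\infty)$, let $(X,\sfd,\mm)$ be a $\CD(K,N)$ space and let $\varphi:X\to\R$ be locally Lipschitz and $c$-concave. Then $\tilde\tau_{K,N}(\weakgrad\varphi)\in L^1_{\rm loc}(X,\mm)$ and
\begin{equation}\label{eq:weak}
-\int D^+f(\nabla\varphi)\,\d\mm\leq N\int f\,\tilde\tau_{K,N}(\weakgrad\varphi)\,\d\mm\qquad\forall f\in\test X,\ f\geq0 .
\end{equation}
If the space is infinitesimally strictly convex, then
\[
\varphi\in D(\bd)\qquad\text{and}\qquad\bd\varphi\leq N\,\tilde\tau_{K,N}(\weakgrad\varphi)\,\mm .
\]
\end{theorem}
\begin{proof}
Recall that $\weakgrad\varphi=\theta$ a.e. Let $f\in\test X$ be non-negative and put $S:=\supp(f)$. Since $f_t\geq0$, Proposition \ref{prop:above} gives
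\[
\int_S\Big(f_t\,\frac{\beta_t-1}t+\frac{f_t-f}t\Big)\d\mm=\frac1t\Big(\int_S\beta_tf_t\,\d\mm-\int f\,\d\mm\Big)\leq0 .
\]
The function $\theta$ is bounded on $S$ and $0\leq f_t\leq\max f$. By \eqref{eq:lowtau} and \eqref{eq:ftlip}, the integrand on the left is thus bounded from below on $S$ by a constant independent of $t\in(0,\frac12]$. Almost every point is regular and satisfies $K\theta^2<(N-1)\pi^2$. At such a point, \eqref{eq:derivtau}, \eqref{eq:ftlip} and Proposition \ref{prop:below} show that the lower limit of the integrand as $t\downarrow0$ is at least $-Nf\tilde\tau_{K,N}(\theta)-D^+f(\nabla\varphi)$. By Fatou's lemma,
\[
\int_S\Big(-Nf\,\tilde\tau_{K,N}(\theta)-D^+f(\nabla\varphi)\Big)\d\mm\leq0 .
\]
Here $D^+f(\nabla\varphi)$ is bounded and vanishes outside $S$, while $f\tilde\tau_{K,N}(\theta)$ is bounded from above. Hence $f\tilde\tau_{K,N}(\theta)$ is integrable and \eqref{eq:weak} holds. The local integrability of $\tilde\tau_{K,N}(\theta)$ follows because $f$ is arbitrary.

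Now consider the sublinear functional
\begin{equation}\label{eq:P}
P(f):=\int\Big(D^+f(\nabla\varphi)+Nf\,\tilde\tau_{K,N}(\theta)\Big)\d\mm,\qquad f\in\test X .
\end{equation}
By \eqref{eq:weak}, $P(f)\geq0$ for $f\geq0$. If the space is infinitesimally strictly convex, then $P(-f)=-P(f)$, so $P$ is linear. A positive linear functional on $\test X$ satisfies $|P(f)|\leq P(\chi)\max|f|$ whenever $\chi\in\test X$ is non-negative and equal to $1$ on $\supp(f)$. It therefore extends by density to a positive functional on $C_c(X)$, and by the Riesz theorem it is integration against a Radon measure $\sigma\geq0$. The measure $\mu:=N\tilde\tau_{K,N}(\theta)\mm-\sigma$ satisfies $\int f\,\d\mu=-\int D^+f(\nabla\varphi)\,\d\mm$ for all $f\in\test X$. Thus $\bd\varphi=\mu\leq N\tilde\tau_{K,N}(\theta)\mm$.
\end{proof}

We also recover \cite[Corollary 5.15]{Gigli15}. The required instance of the chain rule can be read off from \eqref{eq:dplus}.

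\begin{corollary}[The distance from a point]\label{cor:dist}
Let $(X,\sfd,\mm)$ be an infinitesimally strictly convex $\CD(K,N)$ space, $x_0\in X$, $r:=\sfd(\cdot,x_0)$ and $\Omega:=X\setminus\{x_0\}$. Then $\frac{r^2}2\in D(\bd)$, $r\in D(\bd,\Omega)$ and
\[
\bd\frac{r^2}2\leq N\,\tilde\tau_{K,N}(r)\,\mm,\qquad\qquad\bd r|_\Omega\leq\frac{N\,\tilde\tau_{K,N}(r)-1}{r}\,\mm .
\]
\end{corollary}
\begin{proof}
The function $\varphi:=r^2/2$ is the $c$-transform of the function equal to $0$ at $x_0$ and to $-\infty$ elsewhere. Since $X$ is geodesic, $\lip(r)=1$ and $\lip(\varphi)=r$. Hence Theorem \ref{thm:main} gives the first estimate.

Let $f\in\test\Omega$, so that $f/r\in\test X$. Fix $x\in\Omega$ and put $a:=r(x)$, $b:=f(x)$. Near $x$, the functions
\[
\varphi+\eps\frac fr\qquad\text{and}\qquad\Big(a-\frac{\eps b}{a^2}\Big)r+\frac\eps af
\]
differ by a constant plus $O(\sfd^2(\cdot,x))$. So, for small $\eps>0$,
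\[
\lip\Big(\varphi+\eps\frac fr\Big)(x)=\Big(a-\frac{\eps b}{a^2}\Big)\lip\Big(r+\frac{\eps}{a^2-\eps b/a}\,f\Big)(x).
\]
Taking the right derivative at $\eps=0$ and multiplying by $a$, we get from \eqref{eq:dplus} that
\[
D^+(f/r)(\nabla\varphi)=D^+f(\nabla r)-f/r\qquad\text{on }\Omega .
\]
Consequently, if $\mu\in\bd\varphi$, then
\[
\int\frac fr\,\d(\mu-\mm)\geq-\int\Big(D^+(f/r)(\nabla\varphi)+\frac fr\Big)\d\mm=-\int D^+f(\nabla r)\,\d\mm .
\]
This says that $r^{-1}(\mu-\mm)|_\Omega\in\bd r|_\Omega$, and the second estimate follows from the first.
\end{proof}

\begin{remark}[Without infinitesimal strict convexity]
On every $\CD(K,N)$ space, every locally Lipschitz $c$-concave $\varphi$ belongs to $D(\bd)$, and \emph{some} $\mu\in\bd\varphi$ satisfies $\mu\leq N\tilde\tau_{K,N}(\weakgrad\varphi)\mm$. This follows from \eqref{eq:weak} by a variant of the Hahn--Banach argument in \cite[Proposition 4.13]{Gigli15}. With $P$ as in \eqref{eq:P}, put
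\[
Q(f):=\inf\{P(f+g):g\in\test X,\ g\geq0\}.
\]
For $g\geq0$ we have $0\leq P(g)\leq P(f+g)+P(-f)$, so $Q(f)\geq-P(-f)$. Hence $Q$ is a real valued sublinear functional, with $Q\leq P$ and $Q(-g)\leq0$ for $g\geq0$. By the Hahn--Banach theorem there is a linear $L\leq Q$. It is positive, so it is represented by a Radon measure $\sigma\geq0$. For $\mu:=N\tilde\tau_{K,N}(\theta)\mm-\sigma$, the inequality $L\leq P$ is exactly the first one in \eqref{eq:deflap}. The proof of Corollary \ref{cor:dist} carries this conclusion over to the distance. For distance functions on essentially non-branching spaces, a more precise result is in \cite{CM}.

One cannot replace `some' by `every'. The plane with the norm $\|\cdot\|_\infty$ and the Lebesgue measure $\mathcal L^2$ is a $\CD(0,2)$ space \cite{Villani}. Let $\varphi:=\frac12\|x\|_\infty^2$ and $U:=\{x_1>|x_2|\}$, so that $D^+f(\nabla\varphi)=x_1(\partial_1f+|\partial_2f|)$ a.e.\ on $U$. Take a non-zero $u\in C_c^\infty(U)$ with $|x_2+u|\leq x_1$ on $U$, and put $\xi:=(x_1,x_2+u)$. Then $Df(\xi)\leq D^+f(\nabla\varphi)$ a.e.\ on $U$, and by symmetry on the other three sectors as well. Integrating by parts gives $(2+\partial_2u)\mathcal L^2\in\bd\varphi$, and this measure is not bounded by $2\mathcal L^2$.
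\end{remark}

\begin{remark}[The role of Cheeger's theorem]\label{re:cheeger}
Theorem \ref{thm:cheeger} was used to pass from $\weakgrad g$ to $\lip(g)$, and to obtain \eqref{eq:slopes}. The latter follows from local doubling alone, by a standard density argument (compare \cite{AR}). For rational $a,\delta>0$ consider the closed set
\[
E:=\{x:\ g(z)-g(x)\leq a\,\sfd(x,z)\ \text{ for all }z\in B_\delta(x)\}.
\]
Let $x\in E$ be a density point of $E$. By doubling, as $z\to x$ there are points $z'\in E$ with $\sfd(z,z')=o(\sfd(x,z))$. Hence
\[
g(x)-g(z)\leq a\,\sfd(x,z')+g(z')-g(z)\leq(a+o(1))\,\sfd(x,z),
\]
that is, $\lip^-(g)(x)\leq a$. Every point where $\lip^+(g)<a$ lies in $E$ for some $\delta$, so $\lip^-(g)\leq\lip^+(g)$ a.e. Applying this to $-g$ gives \eqref{eq:slopes}. Thus, if $D^+f(\nabla g)$ is defined directly by \eqref{eq:dplus}, as in \cite{CM}, our proof of the comparison uses neither Sobolev spaces nor the Poincar\'e inequality.
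\end{remark}

\end{document}
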